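\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main_thm}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\PL{\textnormal{PL}}
\def\fix{\textnormal{fix}}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}

\begin{document}

\title{Commutator length of powers in subgroups of $\PL^+(I)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any subgroup of $\PL^+(I)$, every power of a product of $m$ commutators is a
product of $2m+2$ commutators. This gives a short elementary proof of Calegari's
theorem that stable commutator length vanishes in these groups.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Calegari \cite{Calegari}: stable
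commutator length vanishes on $[G,G]$ for every subgroup $G$ of $\PL^+(I)$. Here
$\PL^+(I)$ is the group of increasing piecewise linear homeomorphisms of $I=[0,1]$ with
finitely many break points. We show that the commutator length of $g^n$ is in fact
{\em bounded} as $n$ varies.

The earlier proofs that we know of all pass through the theorem of Bavard \cite{Bavard},
a consequence of the Hahn--Banach theorem, which relates stable commutator length
to quasimorphisms and bounded cohomology:

\begin{itemize}
\item{Calegari shows that homogeneous quasimorphisms vanish on a normal subgroup with
solvable quotient. He treats the quotient by means of the vanishing of bounded cohomology
for amenable groups, and returns to commutators by Bavard's theorem.}
\item{Kotschick \cite{Kotschick} gives a general vanishing criterion for quasimorphisms
in terms of commuting conjugates of subgroups. With criteria of this kind,
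Fournier-Facio--Lodha \cite{FFL} prove that $H^2_b(G;\R)=0$ for all $G<\PL^+(I)$, and
Campagnolo--Fournier-Facio--Lodha--Moraschini \cite{CFFLM} do the same in all positive
degrees. These arguments also use amenability to pass from a subgroup to $G$, and
Bavard's theorem to deduce Calegari's.}
\end{itemize}

The proof below uses no duality, quasimorphisms, cohomology or amenability, and quotes
no theorem. It needs neither a reduction to finitely generated groups nor a division
into cases. Like the earlier proofs, it moves a union of intervals off itself. All the
rest is one commutator identity, used twice: modulo the second derived subgroup, it
writes $g^n$ as a bounded product of commutators, and it then writes the error as a
product of two more. We do not recover the cohomological theorems of \cite{FFL,CFFLM}.

\subsection{Acknowledgements}
Both lemmas are known, and are proved here in full. Lemma~\ref{identity_lemma} and its use
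in Step 2 are taken from Burago--Ivanov--Polterovich \cite[Theorem 2.2(i) and \S 2.2]{BIP}.
A special case of the identity occurs in \cite{Calegari}, and related arguments go back to
Mather \cite{Mather} and Dennis--Vaserstein \cite{Dennis_Vaserstein}. In
Lemma~\ref{displacement_lemma}, the observation about supports comes from Brin--Squier
\cite{Brin_Squier}, and the induction is Calegari's. Bounds on commutator length in
metabelian groups, such as the one in Step 1, are classical \cite{Rhemtulla,Bavard_Meigniez}.
The contribution of this note is the observation that the same identity handles the
metabelian quotient, and that its two applications together replace all of the analysis.
We have not seen the resulting bounds for subgroups of $\PL^+(I)$ stated elsewhere.

\section{Background material}

We write $[a,b]=aba^{-1}b^{-1}$, and abbreviate $G'=[G,G]$ and $G''=[G',G']$.

\begin{definition}
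For $g \in G'$, the {\em commutator length} $\cl(g)$ is the least $m$ such that
$g=[a_1,b_1]\cdots[a_m,b_m]$ with $a_i,b_i \in G$. The {\em stable commutator length} is
$$\scl(g)=\liminf_{n\to\infty} \frac{\cl(g^n)}{n}.$$
\end{definition}

\begin{definition}
An element $t$ of a group $\Gamma$ {\em displaces} a subgroup $A<\Gamma$ if
$t^iAt^{-i}$ and $t^jAt^{-j}$ commute elementwise whenever $i\ne j$. In this case,
for each $n \ge 1$, the formula
$$\Delta(x_1,\dots,x_n)=x_1\,(tx_2t^{-1})\cdots(t^{n-1}x_nt^{1-n})$$
defines a homomorphism from the direct product $A^n$ to $\Gamma$.
\end{definition}

The conjugates of $A$ need not be distinct. In particular, an abelian normal
subgroup is displaced by every element of $\Gamma$.

\begin{lemma}\label{identity_lemma}
Suppose $t \in \Gamma$ displaces $A$. For any $x_1,\dots,x_n\in A$ there is $y\in\Gamma$ with
$$x_1\cdots x_n=\Delta(x_1,\dots,x_n)\,[y,t].$$
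\end{lemma}
\begin{proof}
Put $y_i=x_ix_{i+1}\cdots x_n$ and $y=\Delta(y_2,\dots,y_n,1)$. Then
$y_1\,tyt^{-1}=\Delta(y_1,\dots,y_n)$. Since $\Delta$ is a homomorphism,
$$y_1[t,y]=\Delta(y_1,\dots,y_n)\,\Delta(y_2,\dots,y_n,1)^{-1}=\Delta(x_1,\dots,x_n).$$
Multiply on the right by $[t,y]^{-1}=[y,t]$.
\end{proof}

\section{Subgroups of $\PL^+(I)$}

For $G<\PL^+(I)$, let $\fix(G)$ be the set of points of $I$ that no element of $G$ moves.
This set is closed and contains $0$ and $1$, so the components of $U=I\setminus\fix(G)$
are open intervals, each invariant under $G$. The {\em support} of a homeomorphism is
the closure of the set of points that it moves.

\begin{lemma}\label{displacement_lemma}
Let $G<\PL^+(I)$. Every finitely generated subgroup $A$ of $G'$ is displaced by some $t\in G$.
\end{lemma}
\begin{proof}
Each one-sided slope at a point of $\fix(G)$ is a homomorphism from $G$ to the abelian
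group $\R_{>0}$. An element of $G'$ is therefore the identity near every such point, and
its support is a compact subset of $U$. Applying this to the generators of $A$, we see
that all of $A$ is supported in a finite union $K=J_1\cup\dots\cup J_k$ of compact
intervals lying in distinct components of $U$.

We claim that for any such intervals there is $t\in G$ with $t(J_i)\cap J_i=\emptyset$ for all
$i$. We use induction on $k$, with nothing to prove when $k=0$. Write $J_k=[p,q]$. The
supremum of the orbit $Gp$ is fixed by $G$, so it is not in $[p,q]$. Hence $s(p)>q$ for
some $s\in G$. For $i<k$ let $L_i$ be the convex hull of $J_i\cup s^{-1}(J_i)$, a compact
interval in the same component as $J_i$. By induction some $u\in G$ satisfies
$u(L_i)\cap L_i=\emptyset$ for all $i<k$. So does $u^{-1}$, and we may therefore assume
$u(p)\ge p$. Put $t=su$. Then $t(p)\ge s(p)>q$, so $t(J_k)$ misses $J_k$. For $i<k$ the
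interval $u(J_i)$ misses $s^{-1}(J_i)$, so $t(J_i)$ misses $J_i$. The claim follows.

Since $t$ is increasing, the successive images of $J_i$ under $t$ advance in one
direction within the component containing $J_i$. Thus the sets $t^j(K)$, for
$j \in \mathbb Z$, are pairwise disjoint. The group $t^jAt^{-j}$ is supported in $t^j(K)$,
and homeomorphisms with disjoint supports commute.
\end{proof}

\begin{main_thm}
For every subgroup $G$ of $\PL^+(I)$, every $g\in[G,G]$ and every $n\ge 1$,
$$\cl(g^n)\le 2\,\cl(g)+2,$$
where commutator length is measured in $G$. In particular, $\scl(g)=0$.
\end{main_thm}
\begin{proof}
Write $g=c_1\cdots c_m$, where $m=\cl(g)$ and each $c_i$ is a commutator.

\medskip

{\noindent\bf Step 1:} modulo $G''$, the element $g^n$ is a product of $2m$ commutators.

We compute in $G/G''$. The subgroup $A=G'/G''$ is abelian and normal, so every element
displaces it. Given a commutator $c=[a,b]$, apply Lemma~\ref{identity_lemma} with $t=a$ and
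$x_1=\dots=x_n=c$. The factors
$$a^ica^{-i}=a^{i+1}(ba^{-1}b^{-1})a^{-i} \qquad (0\le i<n)$$
of $\Delta(c,\dots,c)$ commute, and their product in decreasing order of $i$ telescopes
to $[a^n,b]$. Hence, for some $y$,
$$c^n=[a^n,b]\,[y,a].$$
Since $A$ is abelian, $g^n=c_1^n\cdots c_m^n$ in $G/G''$, and this is a product of $2m$
commutators.

\medskip

{\noindent\bf Step 2:} every $r\in G''$ is a product of two commutators in $G$.

Write $r=[u_1,v_1]\cdots[u_k,v_k]$ with $u_i,v_i\in G'$, and now let $A$ be the group
generated by the $u_i$ and $v_i$. By Lemma~\ref{displacement_lemma}, some $t\in G$
displaces $A$. Apply Lemma~\ref{identity_lemma} with $x_i=[u_i,v_i]$. Since $\Delta$ is a
homomorphism, we obtain, for some $y \in G$,
$$r=\bigl[\Delta(u_1,\dots,u_k),\Delta(v_1,\dots,v_k)\bigr]\,[y,t].$$

\medskip

Lifting the commutators of Step 1 to $G$ expresses $g^n$ as a product of $2m$ commutators
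and an element of $G''$. By Step 2, $\cl(g^n)\le 2m+2$.
\end{proof}

\begin{remark}
The error term in $G''$ changes with $n$, and we have no control over it. What matters
is that the bound in Step 2 is the same for every $r$. The corresponding estimate in
\cite{Calegari} bounds the powers of $r$ by a constant that depends on $r$, and
quasimorphisms are then used to discard the error.
\end{remark}

\begin{remark}
If $G<\PL^+(I)$ has $d$ generators, then every element of $G'$ is a product of $d+2$
commutators. This follows from Step 2 and the known fact (compare
\cite{Bavard_Meigniez,AMR}) that $d$ commutators suffice in a metabelian group
$M=\langle s_1,\dots,s_d\rangle$. We recall the argument. Each map $y\mapsto[s_i,y]$ is an
endomorphism of $M'$ which commutes with conjugation by $M$, so the product $B$ of their
images is normal in $M$. In $M/B$ commutators are central, and hence multiplicative in each
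variable. Every element of $M'$ is therefore congruent modulo $B$ to some
$\prod_i[s_i,h_i]$ with $h_i \in M$. Thus it equals
$\prod_i[s_i,y_i][s_i,h_i]=\prod_i[s_i,y_ih_i]$ for suitable $y_i\in M'$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMR}
M. Akhavan-Malayeri and A. Rhemtulla,
{\em Commutator length of abelian-by-nilpotent groups},
Glasg. Math. J. {\bf 40} (1998), 117--121.

\bibitem{Bavard}
C. Bavard,
{\em Longueur stable des commutateurs},
Enseign. Math. {\bf 37} (1991), 109--150.

\bibitem{Bavard_Meigniez}
C. Bavard and G. Meigniez,
{\em Commutateurs dans les groupes m\'etab\'eliens},
Indag. Math. (N.S.) {\bf 3} (1992), 129--135.

\bibitem{Brin_Squier}
M. Brin and C. Squier,
{\em Groups of piecewise linear homeomorphisms of the real line},
Invent. Math. {\bf 79} (1985), 485--498.

\bibitem{BIP}
D. Burago, S. Ivanov and L. Polterovich,
{\em Conjugation-invariant norms on groups of geometric origin},
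in Groups of Diffeomorphisms, Adv. Stud. Pure Math. {\bf 52} (2008); arXiv:0710.1412.

\bibitem{Calegari}
D. Calegari,
{\em Stable commutator length in subgroups of $\PL^+(I)$},
Pacific J. Math. {\bf 232} (2007), 257--262.

\bibitem{CFFLM}
C. Campagnolo, F. Fournier-Facio, Y. Lodha and M. Moraschini,
{\em An algebraic criterion for the vanishing of bounded cohomology},
arXiv:2311.16259.

\bibitem{Dennis_Vaserstein}
R. K. Dennis and L. N. Vaserstein,
{\em Commutators in linear groups},
$K$-Theory {\bf 2} (1989), 761--767.

\bibitem{FFL}
F. Fournier-Facio and Y. Lodha,
{\em Second bounded cohomology of groups acting on $1$-manifolds and applications to
spectrum problems}, arXiv:2111.07931.

\bibitem{Kotschick}
D. Kotschick,
{\em Stable length in stable groups},
in Groups of Diffeomorphisms, Adv. Stud. Pure Math. {\bf 52} (2008); arXiv:0806.2771.

\bibitem{Mather}
J. Mather,
{\em The vanishing of the homology of certain groups of homeomorphisms},
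Topology {\bf 10} (1971), 297--298.

\bibitem{Rhemtulla}
A. Rhemtulla,
{\em Commutators of certain finitely generated soluble groups},
Canad. J. Math. {\bf 21} (1969), 1160--1164.

\end{thebibliography}

\end{document}
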